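\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Eend}{\mathcal{E}nd}
\newcommand{\Hhom}{\mathcal{H}om}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
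\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[NC-smooth algebroid thickenings via semilinear maps]
{NC-smooth algebroid thickenings via semilinear maps of families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer and Polishchuk proved that the base of an excellent family of vector bundles,
or of quiver representations, has an NC-smooth algebroid thickening. We give a short
direct proof. A linear equation for transition matrices shows that the semilinear
isomorphisms between two local NC extensions of the family form a torsor under the
units of the thickening. The algebroid is the linear span of these isomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about noncommutative structures on the bases of families of vector
bundles. We work with Kapranov's NC-schemes \cite{Kapranov}: the structure sheaf of
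a scheme is presented as the abelianization of a sheaf of algebras which is complete
in its commutator filtration. Every smooth affine variety has such a thickening
which is \emph{NC-smooth}, that is, has the infinitesimal lifting property. These
thickenings are not functorial, and no general way of gluing them is known.

Let $\EE$ be a vector bundle on $B\times Z$, with $B$ a smooth variety and $Z$ a
projective variety, and write $\rho$ for the projection to $B$.

\begin{defi}[\cite{DP}]\label{exc-def}
The family $\EE$ is \emph{excellent} if
\begin{enumerate}
\item[(a)] scalars give an isomorphism $\OO_B\simeq\rho_*\Eend(\EE)$;
\item[(b)] the Kodaira--Spencer map identifies $T_B$ with $R^1\rho_*\Eend(\EE)$;
\item[(c)] $R^2\rho_*\Eend(\EE)$ vanishes;
\item[(d)] the sheaves $R^q\rho_*\Eend(\EE)$, $q\ge3$, are locally free.
\end{enumerate}
\end{defi}

Kapranov proposed to thicken $B$ by representing a functor of families over
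noncommutative bases, but Polishchuk and Tu found a gap in the argument
\cite[Rem.\ 4.1.4]{PT}. For moduli of stable sheaves, Toda \cite{Toda} obtained local
thickenings which are isomorphic on overlaps, with no cocycle condition. Dyer and
Polishchuk \cite{DP} then showed that the functor is not representable if $\dim B>0$,
and that the local thickenings nevertheless glue to an algebroid.

Here a \emph{$\C$-algebroid} is a locally nonempty stack of $\C$-linear categories in
which all objects are locally isomorphic (see \cite{Kont}, \cite[Sec.\ 2.1]{KS}). An
algebroid on $B$ is an \emph{NC-smooth algebroid thickening} if the endomorphism sheaf
of each object over an open set $V$ is an NC-smooth thickening of $V$. We give a new
proof of the two main theorems of \cite{DP}.

\medskip
\noindent
{\bf Theorem A} [see Thm.\ \ref{main-thm}]. {\it The base of an excellent family of
vector bundles has an NC-smooth algebroid thickening.}

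\medskip
\noindent
{\bf Theorem B} [see Thm.\ \ref{quiver-thm}]. {\it The base of an excellent family of
representations of a finite quiver has an NC-smooth algebroid thickening.}
\medskip

The proof in \cite{DP}, which is the only earlier one we know, works with isomorphism
classes of families. It develops a representability criterion in the category of
algebras with homomorphisms up to conjugation, and verifies it using nonabelian
cohomology (nonabelian hypercohomology for quivers). The units needed for gluing are
then known only up to central elements. So one also has to compute the center of an
NC-smooth thickening, and to remove \v Cech cocycles with values in $\C^*$ in degrees
$1$, $2$ and $3$.

None of these steps is needed if the isomorphisms between families are kept as data.
Call a \emph{chart} a pair $(R,E)$, where $R$ is an NC-smooth thickening of an affine
open subset of $B$ and $E$ is an extension of $\EE$ over $R$. Lifting a semilinear map
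out of $E$ through a central extension amounts to solving one linear equation,
$$c=D\bar g-\pa b.$$
Here $c$ is a given \v Cech $1$-cocycle, $\bar g$ stands for the transition matrices of
$\EE$, and the unknowns are a derivation $D$ and a $0$-cochain $b$. By (b) there is a
solution and $D$ is unique; by (a) the cochain $b$ is unique up to a scalar. It follows
that the semilinear isomorphisms between two charts $(R,E)$ and $(R',E')$ over the same
open set form a torsor under the units of $R'$. The morphisms of the algebroid are
the linear combinations of these maps. They are actual maps of sheaves, so there is no
coherence condition to check.

The construction involves no choices. The bundles $E$ tautologically form a module over
the algebroid, which gives the universal family asked for in the introduction of
\cite{DP}. The local representability theorem of \cite{DP} becomes a corollary of the
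torsor property (Theorem \ref{rep-thm}). Also, Theorem A turns out to hold without
condition (d) (Remark \ref{d-rem}).

Several of the ideas come from earlier work. The role of inner automorphisms in this
problem was found in \cite[Prop.\ 1.5.4, Rem.\ 1.5.5]{DP}. Our torsor property is
essentially the conjunction of \cite[Thm.\ 2.2.1]{DP} and \cite[Lem.\ 2.2.3]{DP}, whose
proofs also use transition matrices. What we add is that this conjunction has a direct
proof, and that it produces the algebroid with no gluing argument. Correcting a lifted
homomorphism by a derivation is Schlessinger's method \cite{Sch}, applied to NC-schemes
in \cite{Kapranov} and \cite{Toda}. Over Artinian bases, representability up to
conjugation is treated by Bodzenta and Bondal \cite{BB}, and Kawamata \cite{Kaw}
recovers the parameter algebra from the endomorphisms of the family. The use of a
uniqueness statement to make gluing data coherent goes back to Kashiwara \cite{Kash}.

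Section \ref{charts-sec} constructs charts and proves the torsor property. In Section
\ref{alg-sec} we deduce Theorem A and local representability, and then treat quivers.
The proofs of Theorems A and B use no result of \cite{DP}. Besides standard facts on
quasicoherent sheaves and stacks, they rely only on the statements (K1)--(K3) below.

\medskip
\noindent
{\it Conventions}. We work over $\C$, and modules are right modules. We may and do assume
that $B$ is connected. Torsors are nonempty. Statements in \cite{DP} are numbered as in
the arXiv version.

\section{Charts and their morphisms}\label{charts-sec}

\subsection{Generalities on NC thickenings and families}\label{gen-sec}

For an algebra $\La$ let $F^d\La$ be the ideal generated by the expressions containing
$d$ commutator brackets, and put $\La^{ab}=\La/F^1\La$. One calls $\La$
\emph{NC-nilpotent} if $F^d\La=0$ for some $d$. A \emph{central extension} is a
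surjection $\La'\to\La$ of NC-nilpotent algebras whose kernel $I$ is central and has
square zero. In this case $I$ is a $\La^{ab}$-module. We use the following results of
Kapranov.

\begin{enumerate}
\item[(K1)] A surjection of NC-nilpotent algebras with nilpotent kernel is a composition
of central extensions \cite[(1.2.3)]{Kapranov}.
\item[(K2)] If $\La$ is NC-nilpotent, the preimage of a multiplicative subset of
$\La^{ab}$ is an Ore set in $\La$. Localization at it is exact and commutes with
$F^\bullet$. These localizations define a sheaf of algebras on $\Spec\La^{ab}$
\cite[Sec.\ 2.1, 2.2]{Kapranov}.
\item[(K3)] For a smooth affine variety $U=\Spec A$ there is a tower
$\dots\to R_1\to R_0=A$ of finitely generated algebras, with $F^{d+1}R_d=0$ and
$R_{d-1}=R_d/F^dR_d$, such that every homomorphism from $R=\varprojlim R_d$ to an
NC-nilpotent algebra $\La$ lifts through every central extension $\La'\to\La$
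\cite[(1.6.1), (1.6.2)]{Kapranov}.
\end{enumerate}
Homomorphisms $R\to\La$ are always assumed continuous, i.e., they factor through some
$R_d$. Note that each $R_{d+1}\to R_d$ is a central extension.

An algebra $R$ as in (K3) is an \emph{NC-smooth thickening} of $U$. We write $\RR$ for
the limit of the sheaves on $U$ defined by the $R_d$. If $V\subset U$ is a distinguished
open set, then $\RR(V)$ is an NC-smooth thickening of $V$; the lifting property survives
localization because any lift of a unit is a unit. An NC-smooth thickening of an
arbitrary smooth variety is a sheaf of algebras with a projection to the structure
sheaf, which is locally of the form $\RR\to\OO_U$.

For NC-nilpotent $\La$ let $Z_\La$ be the space $\Spec\La^{ab}\times Z$, with the
structure sheaf obtained by (K2) from the algebras $\La\ot\OO(W)$, $W\subset Z$ affine.
A \emph{family over $\La$} is a locally free $\OO_{Z_\La}$-module of finite rank. A
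homomorphism $f$ of algebras induces a homomorphism of these structure sheaves, again
denoted $f$, and a pull-back $f^*$ of families. A \emph{family over $R$} is a system of
families $E_d$ over $R_d$ with identifications $E_{d+1}|_{R_d}=E_d$. We also write $E$
for the sheaf $\varprojlim E_d$ on $U\times Z$, on which $\RR$ acts on the right.

For a central extension with kernel $I$, the kernel of $\OO_{Z_{\La'}}\to\OO_{Z_\La}$ is
central of square zero, and it is the quasicoherent sheaf on $\Spec\La^{ab}\times Z$
pulled back from $I$. By the vanishing of $H^1$, \emph{over an affine open set} every
section of the restriction to $\La$ of a family over $\La'$ can be lifted. In particular
matrices of functions lift. So do bases, since a matrix which is invertible modulo a
nilpotent ideal is invertible.

\subsection{The \v Cech complex and existence of charts}

From now on $\EE$ is an excellent family and $U=\Spec A$ is an affine open subset of
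$B$. Choose a finite affine covering $(Y_i)$ of $U\times Z$ and bases $\bar e_i$ of
$\EE|_{Y_i}$. We write bases as rows, so the transition matrices are defined by
$\bar e_j=\bar e_i\bar g_{ij}$.

Let $C^\bullet$ be the \v Cech complex of $\Eend(\EE)$ for this covering, with indices
$i_0<\dots<i_q$. We record an endomorphism over $Y_{i_0\dots i_q}$ by its matrix with
respect to $\bar e_{i_q}$ in the source and $\bar e_{i_0}$ in the target. The first
differentials are then
\begin{align*}
(\pa b)_{ij}&=\bar g_{ij}b_j-b_i\bar g_{ij},\\
(\pa c)_{ijk}&=\bar g_{ij}c_{jk}-c_{ik}+c_{ij}\bar g_{jk},\\
(\pa w)_{ijkl}&=\bar g_{ij}w_{jkl}-w_{ikl}+w_{ijl}-w_{ijk}\bar g_{kl}.
\end{align*}
A derivation $D$ of $A$ with values in an $A$-module $I$ extends $\OO_Z$-linearly to
functions on $U\times Z$. This gives a $1$-cocycle $D\bar g=(D\bar g_{ij})$ in
$C^\bullet\ot_AI$. For $I=A$ its class is the Kodaira--Spencer class of $D$.

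\begin{lem}\label{coh-lem}
For every $A$-module $I$,
\begin{enumerate}
\item[(i)] $H^0(C^\bullet\ot_AI)=I$, embedded as scalar matrices;
\item[(ii)] $D\mapsto[D\bar g]$ is a bijection $\Der(A,I)\to H^1(C^\bullet\ot_AI)$;
\item[(iii)] $H^2(C^\bullet\ot_AI)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^q(C^\bullet)=\Gamma(U,R^q\rho_*\Eend(\EE))$, so for $I=A$ these are conditions
(a)--(c). Together with (d) they show that $C^\bullet$ is a bounded complex of flat
$A$-modules with flat cohomology. By descending induction on $q$, all terms of the
sequences
$$0\to\ker\pa^q\to C^q\to\im\pa^q\to0,\qquad
0\to\im\pa^{q-1}\to\ker\pa^q\to H^q\to0$$
are flat. Hence $H^q(C^\bullet\ot_AI)=H^q(C^\bullet)\ot_AI$. Finally,
$\Der(A,I)=\Der(A,A)\ot_AI$ because $A$ is smooth.
\end{proof}

\begin{defi}
A \emph{chart} over $U$ is a pair $(R,E)$, where $R$ is an NC-smooth thickening of $U$
and $E$ is a family over $R$ with $E_0=\EE|_{U\times Z}$.
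\end{defi}

\begin{lem}\label{exist-lem}
There is a chart over $U$.
\end{lem}

\begin{proof}
Take $R$ as in (K3), and suppose $\bar g$ has been lifted to transition matrices over
$R_d$. Lift these arbitrarily to matrices $g_{ij}$, $i<j$, over $R_{d+1}$, and let
$I=\ker(R_{d+1}\to R_d)$. Then $w_{ijk}=g_{ij}g_{jk}-g_{ik}$ is an element of
$C^2\ot_AI$, and $\pa w=0$ by associativity. By Lemma \ref{coh-lem}(iii), $w=\pa c$ for
some $c$, and then the $g_{ij}-c_{ij}$ are transition matrices over $R_{d+1}$.
\end{proof}

\subsection{The torsor of morphisms}

Fix a chart $(R,E)$ over $U$.

\begin{defi}
Let $M$ be a family over an NC-nilpotent algebra $\La$. A \emph{morphism}
$(R,E)\to(\La,M)$ is a pair $(f,\psi)$ of a homomorphism $f:R\to\La$ and an isomorphism
$\psi:f^*E\to M$.
\end{defi}

We regard $\psi$ as a map from $E$ to $M$ which takes local bases to local bases and
satisfies $\psi(xa)=\psi(x)f(a)$. The group $\La^*$ acts on morphisms by
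\begin{equation}\label{action-eq}
(f,\psi)\cdot u=\bigl(u^{-1}f(\,\cdot\,)u,\ \psi(\,\cdot\,)u\bigr).
\end{equation}
Indeed, $\psi(xa)u=\psi(x)u\cdot u^{-1}f(a)u$.

\begin{lem}\label{lift-lem}
Let $\La'\to\La$ be a central extension with kernel $I$, let $M'$ be a family over
$\La'$, and put $M=M'|_\La$. The lifts of a given morphism $(f,\psi):(R,E)\to(\La,M)$
to a morphism $(R,E)\to(\La',M')$ form a torsor under $1+I$.
\end{lem}

\begin{proof}
View $I$ as an $A$-module via $f^{ab}:A\to\La^{ab}$. The preimages of the $Y_i$ in
$Z_\La$ are affine. On this covering, cochains of matrices over $\La'$ which vanish
over $\La$ are the same as elements of $C^\bullet\ot_AI$.

Lift the bases $\bar e_i$ to bases $e_i$ of $E$, with transition matrices $g_{ij}$. The
bases $\psi(e_i)$ of $M$ have transition matrices $f(g_{ij})$. Lift them to bases $m_i$
of $M'$, with transition matrices $s_{ij}$. By (K3) we can also lift $f$ to
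$\tilde f:R\to\La'$. Put
$$c_{ij}=s_{ij}-\tilde f(g_{ij}),\qquad c\in C^1\ot_AI.$$
Subtracting $\tilde f(g_{ij})\tilde f(g_{jk})=\tilde f(g_{ik})$ from
$s_{ij}s_{jk}=s_{ik}$ gives $\pa c=0$.

Two lifts of $f$ differ by a derivation $R\to I$, which factors through $A$ because $I$
is central. So the lifts of $f$ are the maps $f'=\tilde f+D$ with $D\in\Der(A,I)$. The
same formula holds on structure sheaves, since homomorphisms extend uniquely to
localizations. An $f'$-semilinear lift of $\psi$ is given locally by
$\psi'(e_i)=m_i(1+b_i)$ with $b\in C^0\ot_AI$. These local maps agree on overlaps if and
only if
$$s_{ij}(1+b_j)=(1+b_i)\bigl(\tilde f(g_{ij})+D\bar g_{ij}\bigr).$$
As $I^2=0$, this is the equation
\begin{equation}\label{main-eq}
c=D\bar g-\pa b.
\end{equation}
Thus the lifts of $(f,\psi)$ correspond bijectively to the solutions $(D,b)$ of
\eqref{main-eq}. By Lemma \ref{coh-lem}(ii) a solution exists and $D$ is unique. By
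Lemma \ref{coh-lem}(i) the possible $b$ form a torsor under addition of scalars
$a\in I$. Adding $a$ replaces $\psi'$ by $\psi'(\,\cdot\,)(1+a)$ and does not change
$f'$. Since $1+a$ is central, this is the action \eqref{action-eq}.
\end{proof}

\begin{prop}\label{torsor-prop}
Let $M$ be a family over an NC-nilpotent algebra $\La$, and let $J\subset\La$ be a
nilpotent ideal such that $\La_0=\La/J$ is commutative. Let $f_0:A\to\La_0$ be a
homomorphism with $f_0^*\EE\simeq M|_{\La_0}$. Then the morphisms
$(f,\psi):(R,E)\to(\La,M)$ such that $f$ induces $f_0$ form a torsor under $\La^*$.
\end{prop}

\begin{proof}
By (K1) there is a chain of central extensions $\La=\La_n\to\dots\to\La_0$. Let $P_k$ be
the set in question for $(\La_k,M|_{\La_k})$. The set $P_0$ consists of the isomorphisms
$f_0^*\EE\to M|_{\La_0}$. It is a $\La_0^*$-torsor, because
$\End(f_0^*\EE)=H^0(C^\bullet\ot_A\La_0)=\La_0$.

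Let $I=\ker(\La_{k+1}\to\La_k)$. The homomorphism $\La_{k+1}^*\to\La_k^*$ is surjective
with kernel $1+I$. The map $P_{k+1}\to P_k$ is equivariant, and by Lemma \ref{lift-lem}
each of its fibers is a $(1+I)$-torsor. So if $P_k$ is a $\La_k^*$-torsor, then $P_{k+1}$
is a $\La_{k+1}^*$-torsor.
\end{proof}

Let $(R',E')$ be a second chart over $U$. A \emph{morphism of charts} $(R,E)\to(R',E')$
is a compatible system of morphisms $(R,E)\to(R'_d,E'_d)$ inducing the identity on $A$.
Each homomorphism $R\to R'_d$ factors through $R_d$, so morphisms of charts can be
composed and restricted to distinguished open subsets. In the limit such a morphism
gives a homomorphism $f:\RR\to\RR'$ over $\OO_U$ and an $f$-semilinear, $\OO_Z$-linear
map of sheaves $\psi:E\to E'$.

\begin{cor}\label{torsor-cor}
The morphisms of charts $(R,E)\to(R',E')$ form a torsor under $(R')^*$.
\end{cor}

\begin{proof}
Apply Proposition \ref{torsor-prop} to $\La=R'_d$, $\La_0=A$ and $f_0=\id$. We get a tower
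of $(R'_d)^*$-torsors whose maps are surjective by Lemma \ref{lift-lem}. Its limit is a
torsor under $\varprojlim(R'_d)^*=(R')^*$.
\end{proof}

\section{The algebroid and local representability}\label{alg-sec}

\subsection{Construction of the algebroid}

A presheaf of categories in which morphisms form sheaves has an associated stack
\cite[Ch.\ II, \S2]{Gir}. Passing to it does not change the sheaves of morphisms, every
new object is locally isomorphic to an old one, and functors to stacks extend to it.

\begin{thm}\label{main-thm}
The base $B$ of an excellent family $\EE$ has a canonical NC-smooth algebroid thickening
$\cA$, in which every chart $(R,E)$ is an object with endomorphism sheaf $\RR$. Moreover,
$(R,E)\mapsto E$ extends to a right $\cA$-module on $B\times Z$, that is, to a
contravariant $\C$-linear functor from $\cA$ to the stack
$V\mapsto\{\text{sheaves of $\OO_Z$-modules on }V\times Z\}$.
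\end{thm}

\begin{proof}
Let $\si=(R,E)$ and $\si'=(R',E')$ be charts over affine open sets $U$ and $U'$. The open
sets distinguished in both $U$ and $U'$ form a base of $U\cap U'$. By a \emph{local
morphism} we mean a morphism between the restrictions of $\si$ and $\si'$ to such a set.
Define a sheaf $\HH(\si,\si')$ on $U\cap U'$ as follows. Its sections over $V$ are the
maps of sheaves $E|_{V\times Z}\to E'|_{V\times Z}$ which, locally on $V$, have the form
$$x\mapsto\psi(x)a,$$
where $(f,\psi)$ is a local morphism and $a$ is a section of $\RR'$.

By Corollary \ref{torsor-cor}, local morphisms exist near every point, and any two of them
differ near that point by a unit of $\RR'$. Hence for any one local morphism $(f,\psi)$,
defined over $V$, the map
\begin{equation}\label{free-eq}
\RR'|_V\to\HH(\si,\si')|_V,\qquad a\mapsto\psi(\,\cdot\,)a,
\end{equation}
is a surjection of sheaves. It is injective because $\psi$ takes local bases to local
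bases, and the rank is positive by (a). In particular, $\HH(\si,\si')$ is closed under
$\C$-linear combinations. These sheaves are also closed under composition, since
$$\psi'\bigl(\psi(x)a\bigr)a'=(\psi'\psi)(x)\,f'(a)a'.$$
We thus get a presheaf $\PP$ of $\C$-linear categories on $B$. The objects of $\PP(V)$ are
the charts over affine open sets containing $V$, and the morphisms are the sections of
$\HH$ over $V$.

Taking $\psi=\id$ in \eqref{free-eq}, we see that $\HH(\si,\si)=\RR^{op}$, acting by right
multiplication. Every local morphism $\psi$ is invertible in $\PP$. Indeed, by Corollary
\ref{torsor-cor} there is a local morphism $\psi'$ in the opposite direction, and both
$\psi'\psi$ and $\psi\psi'$ are multiplications by units. So any two objects of $\PP$ are
locally isomorphic. By Lemma \ref{exist-lem}, $\PP$ is locally nonempty. Therefore the
stack $\cA$ associated with $\PP^{op}$ is a $\C$-algebroid, and $\Eend_{\cA}(\si)=\RR$.

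An arbitrary object of $\cA$ is locally isomorphic to a chart, so its endomorphism sheaf
is locally identified with some $\RR$. Two such identifications differ locally by
conjugation with an invertible map $\psi(\,\cdot\,)a$. Here $a$ is a unit, and the
conjugation is $a^{-1}f(\,\cdot\,)a:\RR\to\RR'$, which commutes with the projections to
$\OO_B$. So these projections glue, and the endomorphism sheaf is an NC-smooth thickening.

Finally, morphisms in $\PP$ are by definition $\OO_Z$-linear maps between the sheaves $E$.
Thus $(R,E)\mapsto E$ is a $\C$-linear functor on $\PP$, and it extends to a contravariant
functor on $\cA$.
\end{proof}

\begin{rem}\label{d-rem}
Theorem \ref{main-thm} remains true without condition (d). That condition enters only in
the proof of Lemma \ref{coh-lem}, and it is not needed there when $I$ is flat. In proving
Theorem \ref{main-thm} we can use the chains $R'_d\to\dots\to R'_0$ in Proposition
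\ref{torsor-prop}. The lemma is then applied only to $A$ and to the modules $F^dR_d$ of
NC-smooth thickenings. The latter are flat, since their localizations at maximal ideals
are free \cite[Thms.\ 1.4 and 3.4]{Cor}.
\end{rem}

\subsection{Local representability of the functor of NC families}

Let $\La$ be an NC-nilpotent algebra with $\Spec\La^{ab}$ of finite type, as in \cite{DP}.
Let $\La_0=\La/J$ be the reduced quotient of $\La^{ab}$; the ideal $J$ is nilpotent. For
$U=\Spec A\subset B$, let $h^{NC}_U(\La)$ be the set of pairs $(f_0,[M])$, where
$f_0:A\to\La_0$ is a homomorphism and $[M]$ is the isomorphism class of a family over $\La$
with $M|_{\La_0}\simeq f_0^*\EE$. The next statement is \cite[Thm.\ 2.2.1]{DP} (see Remark
\ref{phi-rem} for a point about the definition).

\begin{thm}\label{rep-thm}
Let $(R,E)$ be a chart over $U$. Sending $f:R\to\La$ to $(f_0,[f^*E])$, where $f_0$ is
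induced by $f$, gives a bijection
$$\Hom(R,\La)/\text{conjugation by }\La^*\ \xrightarrow{\ \sim\ }\ h^{NC}_U(\La),$$
functorial in $\La$.
\end{thm}

\begin{proof}
A homomorphism $f$ is sent to $(f_0,[M])$ exactly when it is the first component of an
element of the torsor in Proposition \ref{torsor-prop}. By \eqref{action-eq}, these first
components form one conjugacy class.
\end{proof}

A morphism of charts $(f,\psi)$ satisfies $f^*E\simeq E'$, so composition with $f$
intertwines the bijections attached to the two charts. Hence the transition isomorphisms of
$\cA$ are those prescribed by the functor, as is required of the algebroid in
\cite[Thm.\ 1.3.8]{DP}.

\begin{rem}\label{phi-rem}
In \cite[Def.\ 1.5.1]{DP} an isomorphism $\phi:M|_{\La_0}\to f_0^*\EE$ is listed among the
data, and isomorphisms of families are asked to respect it. Our argument covers this
version too. The elements of the torsor which reduce to $\phi^{-1}$ form a
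$(1+J)$-torsor, so the resulting functor is $\Hom(R,\La)$ modulo conjugation by $1+J$.

The two versions can differ. Suppose that $\dim U\ge2$ and that $A$ has a nonconstant unit,
and take $\La=R_1$. Then $1+J$ is central, but a lift of this unit is not (see
\cite[(1.3.9)]{Kapranov}). So invariance under all inner automorphisms, as in
\cite[Prop.\ 1.5.4, Thm.\ 2.2.1]{DP}, should be understood with $\phi$ forgotten. This does
not affect Theorems A and B.
\end{rem}

\subsection{The case of quiver representations}

Let $Q$ be a finite quiver, with vertices $v$ and arrows $\al:t(\al)\to h(\al)$. Let
$(\VV_v,\theta_\al)$ be a representation of $Q$ in vector bundles on a smooth base $B$.
Consider the complex in degrees $0$ and $1$
$$\KK^\bullet:\quad\bigoplus_v\Eend(\VV_v)\xrightarrow{\ d_\theta\ }
\bigoplus_\al\Hhom(\VV_{t(\al)},\VV_{h(\al)}),$$
where $(d_\theta b)_\al=\theta_\al b_{t(\al)}-b_{h(\al)}\theta_\al$. Differentiating the
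matrices of the $\theta_\al$ in local bases defines the Kodaira--Spencer map
$T_B\to\HH^1(\KK^\bullet)$. The family is \emph{excellent} \cite[Def.\ 2.4.2]{DP} if this
map and the map of scalars $\OO_B\to\HH^0(\KK^\bullet)$ are isomorphisms.

Take $Z$ to be a point. A family over $\La$ now means a representation of $Q$ in locally
free modules of finite rank on $Z_\La$. Charts and morphisms are defined as before, with
$\psi=(\psi_v)$ required to commute with the arrows. The action \eqref{action-eq} preserves
this requirement, since the arrows are maps of right modules.

\begin{thm}\label{quiver-thm}
Theorems \ref{main-thm} and \ref{rep-thm} hold for an excellent family of representations
of $Q$.
\end{thm}

\begin{proof}
It is enough to prove Lemmas \ref{coh-lem}, \ref{exist-lem} and \ref{lift-lem} in this
setting. The remaining arguments use only these lemmas, and they apply to the sheaves
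$E=\bigoplus_vE_v$ without change.

Choose a finite affine covering $(Y_i)$ of $U$ and bases of all the $\VV_v|_{Y_i}$. In local
bases a representation is a collection of matrices $g=(g_{v,ij},g_{\al,i})$, with the
$g_{v,ij}$ invertible, such that
\begin{equation}\label{rel-eq}
g_{v,ij}g_{v,jk}=g_{v,ik},\qquad g_{\al,i}\,g_{t(\al),ij}=g_{h(\al),ij}\,g_{\al,j}.
\end{equation}
Let $\bar g$ be the collection describing $(\VV,\theta)$. Let $C^\bullet$ be the total
\v Cech complex of $\KK^\bullet$, so that $C^q=\check C^q(\KK^0)\oplus\check C^{q-1}(\KK^1)$
and $\pa(x,y)=(\delta x,\,d_\theta x-\delta y)$, where $\delta$ is the \v Cech differential.
For $c=(c_{v,ij},c_{\al,i})$, the condition $\pa c=0$ consists of the previous cocycle
condition for each $c_v$, together with
$$c_{\al,i}\,\bar g_{t(\al),ij}+\bar g_{\al,i}\,c_{t(\al),ij}
=c_{h(\al),ij}\,\bar g_{\al,j}+\bar g_{h(\al),ij}\,c_{\al,j}.$$
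In other words, it is the linearization of \eqref{rel-eq} at $\bar g$.

Since $U$ is affine, $H^q(C^\bullet)=\Gamma(U,\HH^q(\KK^\bullet))$. Under this
identification $[D\bar g]$ is the class of $(D\bar g_{\al,i})$, which is the
Kodaira--Spencer class. So $C^\bullet$ is a bounded complex of flat modules with $H^0=A$,
$H^1=\Der(A,A)$ and no other cohomology, and the proof of Lemma \ref{coh-lem} applies.

For Lemma \ref{exist-lem}, lift each bundle from $R_d$ to $R_{d+1}$ as before, using the
vanishing of quasicoherent $H^2$ on $U$. The arrows lift locally, and hence globally, by the
vanishing of quasicoherent $H^1$.

In the proof of Lemma \ref{lift-lem}, both $s$ and $\tilde f(g)$ now satisfy \eqref{rel-eq},
so $c=s-\tilde f(g)$ is again a $1$-cocycle. The local maps
$\psi'_v(e_{v,i})=m_{v,i}(1+b_{v,i})$ agree on overlaps exactly when the
$(v,ij)$-components of \eqref{main-eq} hold. They commute with the arrows exactly when
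$$s_{\al,i}(1+b_{t(\al),i})=(1+b_{h(\al),i})\bigl(\tilde f(g_{\al,i})+D\bar g_{\al,i}\bigr),$$
and this is the $(\al,i)$-component of \eqref{main-eq}. So the lifts are again the solutions
of \eqref{main-eq}, and the proof ends in the same way.
\end{proof}

\end{document}
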